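\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:tiling}}
\newtheorem*{thmB}{Theorem~\ref{thm:unstable}}
\newtheorem*{thmC}{Theorem~\ref{thm:simplex}}
\newtheorem*{thmD}{Theorem~\ref{thm:bundles}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\val}{\mathfrak v}
\newcommand{\bS}{\mathbf S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
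\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Vor}{Vor}

\title{Tilings by semistability polytopes for linear series of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Esteves attached a two-parameter family of regular tilings by polymatroids to a linear series on a curve with nodal reduction. We extend their tiling theorem to torsion-free sheaves of any rank with a space of sections, on varieties of any dimension with any reduced special fiber. We then prove converses. The tilings of the simplex that occur are, up to dilation, exactly the regular rational ones. For vector bundles on a curve with strictly semistable reduction, each tile fits in the Voronoi cell of the dual graph, and every regular rational tiling that fits in the interior of this cell occurs if and only if no component is rational.
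\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a variety degenerates to a reducible one, a sheaf on it acquires infinitely many limits, and so does a space of sections of the sheaf. For a line bundle on a curve with nodal reduction, Amini and Esteves~\cite{AE} found a polyhedral way to organize these limits. They index the limits by admissible divisors $D$ on a metric graph, and attach two polytopes $\bP_D$ and $\mathbf Q_D$ to each. Their main theorem says that, for all positive $\alpha$ and $\beta$, the Minkowski sums $\alpha\bP_D+\beta\mathbf Q_D$ form a regular tiling of an affine space by base polytopes of polymatroids.

Our main result removes the restrictions on the rank of the sheaf, on the dimension of the variety, and on the singularities of the reduced special fiber. The starting point is that $\alpha\bP_D+\beta\mathbf Q_D$ is the set of polarizations for which the limit is semistable as a coherent system. This description makes sense in any rank, and we show that the resulting polytopes still form regular tilings.

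In higher rank, the tiles need be neither polymatroids nor Minkowski sums. This raises the question of which tilings occur. We answer it completely for the tilings of the simplex, and inside a Voronoi cell for the tilings attached to vector bundles. The rest of this introduction gives the statements and their relation to earlier work.

\subsection{Linear series and their limits}\label{sec:setup}
Let $K$ be an algebraically closed field, complete for a nontrivial valuation $\val$ with value group $\Lambda\subseteq\R$. Write $R$, $\fm$ and $k$ for the valuation ring, its maximal ideal and the residue field. Let $X$ be an integral projective variety of dimension $\delta\geq1$ over $K$. We fix a flat projective $R$-scheme $\fX$ with generic fiber $X$ and reduced special fiber $X_0$, and a very ample sheaf $\cO(1)$ on $\fX$. Let $V$ be the set of generic points of $X_0$.

For a coherent sheaf $F$ on $X$ or $X_0$, let $d(F)$ be the coefficient of $m^{\delta-1}$ in the polynomial $\chi(F(m))$. On curves, $d(F)=\chi(F)$. If $F$ lives on $X_0$, let $\rk_vF$ be its rank at $v\in V$. If $F$ lives on $X$, put $\rk_vF=\rk F$ for all $v$.

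A \emph{system} is a pair $(F,W)$ formed by a coherent sheaf and a finite-dimensional vector space with a linear map $W\to H^0(F)$. A \emph{linear series of rank $n\geq1$} on $X$ is a system $\bS=(\bE,\bH)$ with $\bE$ torsion-free of rank $n$ and $\bH\subseteq H^0(X,\bE)$. Thus the word rank always refers to the sheaf. A \emph{model} of $\bS$ is a pair $\cS=(\cE,M)$, where $\cE$ is an $R$-flat sheaf of finite type on $\fX$ extending $\bE$, and $M$ is a lattice in $\bH$ contained in $H^0(\fX,\cE)$. The system $\cS_0=(\cE\otimes k,M\otimes k)$ on $X_0$ is the corresponding \emph{limit}.

\subsection{Semistability polytopes}
For $q\in\R^V$ and $I\subseteq V$, put $q(I)=\sum_{v\in I}q_v$. Let $H_s$ be the hyperplane $q(V)=s$, and $\Delta_s\subseteq H_s$ the simplex where $q\geq0$.

Fix real numbers $\alpha,\beta\geq0$, not both zero. The \emph{slope} of $\bS$ is
\[
s=\frac{\alpha\, d(\bE)+\beta\dim\bH}{n}.
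\]
We say that $\bS$ is \emph{$(\alpha,\beta)$-semistable} if no nonzero subsystem has larger slope. This always holds in rank one. The \emph{semistability polytope} of a model $\cS$ is
\[
\bP_{\alpha,\beta}(\cS)=\Bigl\{q\in H_s \Bigm| \alpha\, d(F)+\beta\dim W\leq\sum_{v\in V}q_v\rk_vF\ \text{ for each subsystem }(F,W)\subseteq\cS_0\Bigr\}.
\]

A \emph{tiling} of a convex set is a locally finite collection of polytopes that covers it, is closed under taking faces, and in which two members that meet do so in a common face. It is \emph{regular} if its maximal tiles are the domains of linearity of a convex function, and \emph{rational} if its vertices are rational.

\subsection{Two-parameter families of tilings}
The following is our main theorem.

\begin{thmA}
If $\bS$ is $(\alpha,\beta)$-semistable, then the nonempty polytopes $\bP_{\alpha,\beta}(\cS)$, for $\cS$ a model of $\bS$, form a regular tiling of $H_s$ when $\alpha>0$, and of $\Delta_s$ when $\alpha=0$. The tiling is rational if $\alpha$ and $\beta$ are. If $\bS$ is not $(\alpha,\beta)$-semistable, all these polytopes are empty.
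\end{thmA}

In rank one, we have $\bP_{\alpha,\beta}(\cS)=\alpha\bP_{1,0}(\cS)+\beta\bP_{0,1}(\cS)$ for positive $\alpha,\beta$, and the tiles are base polytopes. If moreover $X_0$ is a nodal curve, we recover \cite[Theorems 6.2, 8.5, 8.7 and 9.1]{AE}; see Section~\ref{sec:rankone}.

The proof attaches to each model a linear form in $(\alpha,\beta,q)$, its \emph{height}. The limit is semistable exactly where this form dominates those of all other models. So a single convex function, the supremum of the heights, induces the entire family of tilings.

The semistability hypothesis can be removed as well. Let $\widetilde\bP_{\alpha,\beta}(\cS)$ be the set of $q\in H_s$ for which $\cS_0$ has the same Harder--Narasimhan polygon as $\bS$. It equals $\bP_{\alpha,\beta}(\cS)$ when $\bS$ is semistable.

\begin{thmB}
For every linear series $\bS$, the nonempty sets $\widetilde\bP_{\alpha,\beta}(\cS)$ form a regular tiling. Its support is $H_s$ when $\alpha>0$. When $\alpha=0$, it is a translate of $\Delta_{s'}$, where $s'$ is the least Harder--Narasimhan slope of $\bS$.
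\end{thmB}

\subsection{The tilings that occur}
The next theorem shows that, on every $\fX$, the conclusion of Theorem~\ref{thm:tiling} for the simplex cannot be strengthened.

\begin{thmC}
Let $\cT$ be a regular rational tiling of $\Delta_1$. For each large integer $s$, there are a point $p\in\R^V$ and a linear series $\bS$ on $X$, semistable for all $(\alpha,\beta)$ and with $\dim\bH=s\rk\bE$, whose tiling contains $\alpha p+\beta s\,\cT$ for all $\alpha\geq0$ and $\beta>0$. In particular, the tilings of simplices obtained for $(\alpha,\beta)=(0,1)$ are, up to dilation, exactly the regular rational ones.
\end{thmC}

At the other end of the family, take $(\alpha,\beta)=(1,0)$, so that the sections play no role. Suppose $X$ is a smooth curve and $X_0$ is nodal and reducible, with smooth components and dual graph $G=(V,E)$. Write $e(I,I^c)$ for the number of edges leaving $I\subseteq V$. By \cite[Theorems 4.8 and 4.11]{AE}, the Voronoi cell of $G$ is
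\[
\Vor_G=\bigl\{q\in H_0\bigm| q(I)\geq-\tfrac12e(I,I^c)\text{ for each }I\subseteq V\bigr\}.
\]

\begin{thmD}
Each tile of a semistable vector bundle on $X$ lies in a translate of $\Vor_G$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] Every component of $X_0$ has positive genus.
\item[(b)] Every regular rational tiling of a polytope lying in the interior of a translate of $\Vor_G$ is contained in the tiling of some semistable vector bundle on $X$.
\end{enumerate}
\end{thmD}

We do not classify the tilings of the entire hyperplane $H_s$; see Section~\ref{sec:complements}.

\subsection{Related work}

\subsubsection{Tilings in rank one}
The closest work is~\cite{AE}, whose tilings of the simplex are related there to those of Kapranov~\cite{Kap} and Lafforgue~\cite{Laf}. De Le\'on and Esteves~\cite{dLE} later attached polymatroidal tilings of a simplex to linked nets of vector spaces, which abstract the limits of a linear series of rank one in any dimension. These tilings are used again in~\cite{dLEV}. We know of no earlier tiling theorem in higher rank, nor of an analogue of Theorem~\ref{thm:simplex} or~\ref{thm:bundles}.

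\subsubsection{Semistable reduction}
Coherent systems and their stability were studied by Le Potier~\cite{LeP} and by King and Newstead~\cite{KN}. For the role of polarizations on reducible curves, see \cite{Tei,Oss,BF}. The existence of semistable limits is a theorem of the type proved by Langton~\cite{Lan}, and Section~\ref{sec:excess} adapts known arguments. The step that copes with a dense value group is due to Li~\cite{Li}, who proved it for sheaves. The termination argument follows \cite[Theorem 2.B.1]{HL}.

\subsubsection{Convexity}
In geometric invariant theory, it is a familiar principle that models with semistable reduction are the extrema of a height; see Burnol~\cite{Bur} and Stern and Wewers~\cite{SW}. Section~\ref{sec:heights} proves a version for systems. The filtration used there, and its finiteness, also appear in~\cite{Li}. In rank one, the resulting duality is in the spirit of Murota's conjugacy between L-convex and M-convex functions~\cite{Mur}. The excess defined in Section~\ref{sec:systems} is the analogue of the support function of a Harder--Narasimhan polytope~\cite{BKT}.

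\subsection{Organization of the paper}
Section~\ref{sec:systems} is preliminary. Section~\ref{sec:excess} produces semistable limits, and Section~\ref{sec:heights} characterizes them by their heights. Theorems~\ref{thm:tiling} and~\ref{thm:unstable} are proved in Section~\ref{sec:tilings}, Theorem~\ref{thm:simplex} in Section~\ref{sec:simplex}, and Theorem~\ref{thm:bundles} in Section~\ref{sec:bundles}. Section~\ref{sec:complements} contains complements.

\section{Systems and their models}\label{sec:systems}

We keep the notation of Section~\ref{sec:setup} throughout the paper.

\subsection{Numerical invariants}
The scheme $X_0$ has pure dimension $\delta$ \cite[Tag 0B2J]{Stacks}. A sheaf on $X$ or $X_0$ is called torsion if its support has dimension less than $\delta$. The function $d$ is additive, with values in $\frac1{\delta!}\Z$. It is nonnegative on torsion sheaves, and vanishes on one only if its support has codimension at least two.

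\begin{lemma}\label{lem:bounded}
Let $F$ be a coherent sheaf on $X$ or $X_0$.
\begin{enumerate}
\item The function $d$ is bounded above on the subsheaves of $F$, and below on its quotients.
\item A chain $F=F_1\subseteq F_2\subseteq\cdots$ of torsion-free coherent sheaves with the same ranks and the same value of $d$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking direct images by a finite linear projection, we may work on $\mathbb P^\delta$. There $F$ has a finite filtration whose quotients are torsion or subsheaves of some $\cO(c)$. On subsheaves of a torsion sheaf $T$ we have $d\leq d(T)$, and on nonzero subsheaves of $\cO(c)$ we have $d\leq d(\cO(c))$. This gives (1). In (2), the $F_i$ agree in codimension one, so they all lie in the double dual of $F$.
\end{proof}

\subsection{Weights and excess}
Systems on $X$, or on $X_0$, form a Noetherian abelian category, with kernels and cokernels taken componentwise. For $\alpha,\beta\geq0$ and $q\in\R^V$, define the \emph{weight} $\theta=\theta_{\alpha,\beta,q}$ by
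\[
\theta(F,W)=\alpha\,d(F)+\beta\dim W-\sum_{v\in V}q_v\rk_vF.
\]
It is additive in exact sequences. The \emph{excess} of a system $S$ is
\[
\ex_\theta(S)=\max\{\theta(S')\mid S'\subseteq S\}\geq0.
\]
The maximum exists, since the values are bounded above and lie in a finite union of cosets of $\frac{\alpha}{\delta!}\Z$. For each subsystem $B\subseteq S$, we have
\begin{equation}\label{eq:subadd}
\theta(B)+\ex_\theta(S/B)\ \leq\ \ex_\theta(S)\ \leq\ \ex_\theta(B)+\ex_\theta(S/B).
\end{equation}
We call $S$ \emph{$\theta$-semistable} if $\theta(S)=\ex_\theta(S)=0$. It follows from~\eqref{eq:subadd} that
\begin{equation}\label{eq:split}
B\oplus S/B\text{ is $\theta$-semistable}\iff S\text{ is $\theta$-semistable and }\theta(B)=0.
\end{equation}

The identity $\theta(B_1+B_2)+\theta(B_1\cap B_2)=\theta(B_1)+\theta(B_2)$ shows that there is a largest subsystem $B\subseteq S$ with $\theta(B)=\ex_\theta(S)$. We call it the \emph{largest maximizer}. Nonzero subsystems of $S/B$ have negative weight, and quotients of $B$ have nonnegative weight. Hence $\Hom(B,S/B)=0$.

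\subsection{Models}
We use three standard facts.
\begin{itemize}
\item The scheme $\fX$, and each $R$-flat sheaf of finite type on it, is finitely presented \cite[Tag 053E]{Stacks}.
\item For such a sheaf $\cE$, the $R$-module $H^0(\cE(m))$ is finite free; see \cite[Tag 0B91]{Stacks}. For large $m$, its formation commutes with base change, and the higher cohomology vanishes.
\item The scheme $\fX$ is smooth over $R$ at each $v\in V$. So its local ring $\cO_v$ is a valuation ring of $K(X)$ with value group $\Lambda$ and maximal ideal $\fm\cO_v$; see \cite[Tag 0ASJ]{Stacks}. These valuations are distinct and have rank one, so weak approximation applies to them.
\end{itemize}

Models of an arbitrary system on $X$ are defined as for linear series. They exist, and given two models $\cS,\cS'$ of the same system, there is a nonzero $a\in R$ with $a\cS'\subseteq\cS$. The stalks $\cE_v$ are free over $\cO_v$, so $\theta(\cS_0)=\theta(\bS)$.

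Let $\cS$ be a model of $\bS$, and $\bS'\subseteq\bS$ a subsystem. Then $\cS\cap\bS'$ is a model of $\bS'$, the image of $\cS$ in $\bS/\bS'$ is a model of the quotient, and the three limits form an exact sequence. In particular,
\begin{equation}\label{eq:semicont}
\ex_\theta(\cS_0)\geq\ex_\theta(\bS).
\end{equation}

\begin{lemma}\label{lem:glue}
Given models $\cS'$ of $\bS'$ and $\cS''$ of $\bS/\bS'$, there is a model of $\bS$ that induces $\cS''$ and a scalar multiple of $\cS'$.
\end{lemma}

\begin{proof}
Take a model of $\bS$ whose image contains $\cS''$, and let $\mathcal U$ be the preimage of $\cS''$ in it. Choose $a$ with $\mathcal U\cap\bS'\subseteq a^{-1}\cS'$. Then $\mathcal U+a^{-1}\cS'$ is the required model.
\end{proof}

\subsection{Elementary modifications}
Let $\cS=(\cE,M)$ be a model. The flat, finitely presented quotient systems of $\cS$ over $R$-algebras are parameterized by a scheme $\Quot(\cS)$, locally of finite presentation over $R$. It is the closed subscheme of the product of the Quot scheme of $\cE$ and the Grassmannians of $M$ where the subspace maps into the subsheaf. An exact sequence $0\to B\to\cS_0\to Q\to0$ is a point of its special fiber, with tangent space $\Hom(B,Q)$. Indeed, tangent vectors to the two factors satisfy the incidence condition exactly when they form a morphism of systems.

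Suppose that $Q$ lifts to a point $\cQ$ of $\Quot(\cS)$ over $R/(a)$, for a nonzero $a\in\fm$. Then $\cS'=\ker(\cS\to\cQ)$ is a model, and $a\cS\subseteq\cS'\subseteq\cS$. We call it a \emph{modification of $\cS$ along $Q$ of depth $a$}. Multiplication by $a$ gives an exact sequence
\[
0\to\cQ\to\cS'/a\cS'\to\cS'/a\cS\to0,
\]
whose last term is flat over $R/(a)$. Reducing, we get an exact sequence
\begin{equation}\label{eq:flip}
0\to Q\to\cS'_0\to B\to0.
\end{equation}

\begin{lemma}\label{lem:small}
Let $Q$ be any quotient of $\cS_0$. For each $a\in\fm$ of small enough valuation, there is a modification along $Q$ of depth $a$ for which~\eqref{eq:flip} splits.
\end{lemma}

\begin{proof}
The field $k$ is the direct limit of the rings $R/(a)$, and $\Quot(\cS)$ is locally of finite presentation. So $Q$ lifts to a flat quotient $\widetilde\cQ$ over $R/(a^2)$ when $\val(a)$ is small. Take $\cQ=\widetilde\cQ/a\widetilde\cQ$. The composition $\cS'\to a\widetilde\cQ\cong\cQ\to Q$ splits~\eqref{eq:flip}.
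\end{proof}

\section{Limits with least excess}\label{sec:excess}

In this section we show that equality is attained in~\eqref{eq:semicont}.

\begin{thm}\label{thm:minmax}
Let $\theta=\theta_{\alpha,\beta,q}$, and assume that $\alpha>0$ or $q\geq0$. Then each linear series $\bS$ has a model $\cS$ with $\ex_\theta(\cS_0)=\ex_\theta(\bS)$.
\end{thm}

\subsection{The deepest modification}
The following is the version for systems of a lemma of Li~\cite{Li}.

\begin{lemma}\label{lem:deep}
Suppose $\ex_\theta(\cS_0)>\ex_\theta(\bS)$. Let $B\subseteq\cS_0$ be the largest maximizer and $Q=\cS_0/B$. Then there is a modification along $Q$ for which~\eqref{eq:flip} does not split.
\end{lemma}

\begin{proof}
Since $\Hom(B,Q)=0$, the point $x$ defined by $Q$ is an isolated reduced point of the special fiber of $\Quot(\cS)$. As $R$ is Henselian, the local ring of $\Quot(\cS)$ at $x$ is finite over $R$, and its spectrum is an open subscheme \cite[Tag 04GG]{Stacks}. By Nakayama's lemma and finite presentation, this ring is $R/(a)$ for some $a\in\fm$. If $a=0$, then $B$ is the limit of a subsystem of $\bS$, contrary to the hypothesis. So $a\neq0$, and we get a quotient $\cQ$ over $R/(a)$ and a modification $\cS'$.

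Suppose that~\eqref{eq:flip} splits. Let $\mathcal N$ be the kernel of the resulting map $\cS'\to Q$. Since $\mathcal N\supseteq a\fm\cS$, the quotient $\widetilde\cQ=\cS/\mathcal N$ is defined over $A=R/a\fm$. The ideal $aA\cong k$ has square zero. The composition of $a\colon\cS\to\cS'$ with $\cS'\to Q$ is the given quotient map. Therefore $a\widetilde\cQ=\cS'/\mathcal N$, so $\widetilde\cQ/a\widetilde\cQ=\cQ$, and the map $aA\otimes\widetilde\cQ\to a\widetilde\cQ$ is an isomorphism.

By the local criterion for nilpotent ideals \cite[Theorem 22.3]{Mat}, $\widetilde\cQ$ is flat over $A$. The kernel of $\cS\otimes A\to\widetilde\cQ$ is then of finite type, because it is so modulo $a$. Thus $\widetilde\cQ$ is an $A$-point of $\Quot(\cS)$ through $x$. It gives a map of $R$-algebras $R/(a)\to R/a\fm$, which is absurd since $a\notin a\fm$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minmax}}
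Assume first that $\alpha>0$. If the theorem fails, Lemma~\ref{lem:deep} produces an infinite sequence of models $\cS^i$, with largest maximizers $B^i$, quotients $Q^i$, and nonsplit exact sequences
\[
0\to Q^i\to\cS^{i+1}_0\to B^i\to0.
\]
The weight of $B^{i+1}$ is the sum of those of $B^{i+1}\cap Q^i$ and of the image of $B^{i+1}$ in $B^i$. Hence $\theta(B^{i+1})\leq\theta(B^i)$, and equality forces $B^{i+1}\cap Q^i=0$. These weights are nonnegative and lie in a fixed finite union of cosets of $\frac\alpha{\delta!}\Z$, so they are eventually constant.

From then on, we have injections $B^{i+1}\to B^i$ and $Q^i\to Q^{i+1}$ with the same cokernel $C^i$. It has weight zero, and it is nonzero because the sequence does not split. The ranks of $B^i$ and the dimension of its vector space eventually stabilize. Then $C^i$ is a torsion sheaf with zero vector space, and $d(C^i)=0$ since $\alpha>0$. The sheaves of the $Q^i$ are torsion-free, because a torsion subsheaf has nonnegative weight. They form a strictly increasing chain, which contradicts Lemma~\ref{lem:bounded}(2).

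Assume now that $\alpha=0$ and $q\geq0$. For $\epsilon>0$, let $\cS$ be a model given by the first part for $\theta_\epsilon=\theta_{\epsilon,\beta,q}$. Since $q\geq0$, the excess $\ex_\theta(\cS_0)$ is attained at a subsystem $(F,W)$ with $F$ generated by $W$. Such an $F$ is a quotient of $\cO_{X_0}^{\oplus\dim\bH}$. By Lemma~\ref{lem:bounded}(1), there is thus a constant $C$, independent of $\epsilon$, with
\[
\ex_\theta(\cS_0)\leq\ex_{\theta_\epsilon}(\cS_0)+C\epsilon=\ex_{\theta_\epsilon}(\bS)+C\epsilon\leq\ex_\theta(\bS)+2C\epsilon.
\]
As $\theta$ takes finitely many values on the subsystems of all limits, a small $\epsilon$ gives the result.\qed

\section{Heights of models}\label{sec:heights}

We now characterize the models with semistable limit by an extremal property.

\subsection{Relative heights}
For lattices $N,N'$ in a vector space over $K$ or over $(K(X),\cO_v)$, let $[N:N']$ be the valuation of the determinant of an automorphism taking $N$ to $N'$. For models $\cS=(\cE,M)$ and $\cS'=(\cE',M')$ of $\bS$, the next lemma shows that $[H^0(\cE(m)):H^0(\cE'(m))]$ is a polynomial in $m$ for large $m$. Let $d[\cE:\cE']$ be its coefficient of $m^{\delta-1}$, and put
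\[
\theta[\cS:\cS']=\alpha\,d[\cE:\cE']+\beta\,[M:M']-\sum_{v\in V}q_v[\cE_v:\cE'_v].
\]
This is linear in $(\alpha,\beta,q)$. For a third model $\cS''$ and $a\in K^\times$, we have
\begin{equation}\label{eq:cocycle}
\theta[\cS:\cS'']=\theta[\cS:\cS']+\theta[\cS':\cS'']\qquad\text{and}\qquad\theta[\cS:a\cS]=\val(a)\,\theta(\bS).
\end{equation}

For each nonnegative $\lambda\in\Lambda$, choose $a_\lambda\in R$ of valuation $\lambda$. If $\cS'\subseteq\cS$, then
\[
Q_\lambda=\bigl(a_\lambda(\cS/\cS')\bigr)\otimes k
\]
is a quotient of $\cS_0$, through multiplication by $a_\lambda$. These quotients decrease with $\lambda$, and vanish for large $\lambda$.

\begin{lemma}\label{lem:integral}
The index $[H^0(\cE(m)):H^0(\cE'(m))]$ is a polynomial for large $m$. If $\cS'\subseteq\cS$, there are finitely many distinct $Q_\lambda$, and
\[
\theta[\cS:\cS']=\int_0^\infty\theta(Q_\lambda)\,d\lambda.
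\]
\end{lemma}

\begin{proof}
Scaling $\cE'$ changes the index by a multiple of the Hilbert polynomial, so we may assume $\cS'\subseteq\cS$. Given lattices $N'\subseteq N$, choose a basis $(f_i)$ of $N$ such that $(a_{\lambda_i}f_i)$ is a basis of $N'$. The space $(a_\lambda(N/N'))\otimes k$ has dimension $\#\{i\mid\lambda_i>\lambda\}$ over the residue field, and the integral of this step function is $[N:N']$. This accounts for the terms involving $M$ and the $\cE_v$.

Put $\Gamma=\bigoplus_{m\geq m_0}H^0(\cE(m))$ for a large $m_0$, and define $\Gamma'$ likewise. Then $\Gamma\otimes k$ and $\Gamma'\otimes k$ are Noetherian graded modules over a polynomial ring. Let $B_\lambda\subseteq\Gamma\otimes k$ be the image of $\Gamma\cap a_\lambda^{-1}\Gamma'$, and $B'_\lambda\subseteq\Gamma'\otimes k$ the image of $\Gamma'\cap a_\lambda\fm\Gamma$. The first family increases with $\lambda$ and the second decreases.

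In each degree, with a basis as above, $B_\lambda$ is spanned by the $f_i$ with $\lambda_i\leq\lambda$, and $B'_\lambda$ by the $a_{\lambda_i}f_i$ with $\lambda_i>\lambda$. So the two families jump at the same places. Hence the chain of the $B_\lambda$ satisfies both chain conditions, and is finite.

The sheaf associated to $(\Gamma\otimes k)/B_\lambda=(a_\lambda(\Gamma/\Gamma'))\otimes k$ is the sheaf $F_\lambda$ of $Q_\lambda$. As only finitely many modules occur, for large $m$ we get $[\Gamma_m:\Gamma'_m]=\int_0^\infty\chi(F_\lambda(m))\,d\lambda$. The lemma follows.
\end{proof}

For a modification along $Q$ of depth $a$, flatness gives $Q_\lambda=Q$ for $\lambda<\val(a)$, whence
\begin{equation}\label{eq:modheight}
\theta[\cS:\cS']=\val(a)\,\theta(Q).
\end{equation}

\subsection{The extremal property}

\begin{prop}\label{prop:extremal}
Assume $\theta(\bS)=0$. Then $\cS_0$ is $\theta$-semistable if and only if $\theta[\cS:\cS']\geq0$ for every model $\cS'$ of $\bS$.
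\end{prop}

\begin{proof}
Semistability means that all quotients of $\cS_0$ have nonnegative weight. Suppose this holds. By~\eqref{eq:cocycle} we may scale $\cS'$ so that $\cS'\subseteq\cS$, and Lemma~\ref{lem:integral} gives the inequality. The converse follows from Lemma~\ref{lem:small} and~\eqref{eq:modheight}.
\end{proof}

Fix a reference model $\cS^*$, and call $h_\cS(\alpha,\beta,q)=\theta_{\alpha,\beta,q}[\cS:\cS^*]$ the \emph{height} of $\cS$. The function $\Psi=\sup_\cS h_\cS$ is convex, and the proposition reads
\begin{equation}\label{eq:contact}
\bP_{\alpha,\beta}(\cS)=\bigl\{q\in H_s\bigm| h_\cS(\alpha,\beta,q)=\Psi(\alpha,\beta,q)\bigr\}.
\end{equation}

\section{Tilings by semistability polytopes}\label{sec:tilings}

Fix a linear series $\bS$ of rank $n$, and $\alpha,\beta\geq0$, not both zero. Let $s$ be the slope. We often drop $\alpha$ and $\beta$ from the notation.

\begin{thm}\label{thm:tiling}
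If $\bS$ is $(\alpha,\beta)$-semistable, then the nonempty polytopes $\bP_{\alpha,\beta}(\cS)$, for $\cS$ a model of $\bS$, form a regular tiling of $H_s$ when $\alpha>0$, and of $\Delta_s$ when $\alpha=0$. The tiling is rational if $\alpha$ and $\beta$ are. If $\bS$ is not $(\alpha,\beta)$-semistable, all these polytopes are empty.
\end{thm}

The Harder--Narasimhan polygon of a system at $q$ is the upper convex hull of the points $(\sum_v\rk_vS',\theta_q(S'))$ for its subsystems $S'$. With $\one=(1,\dots,1)$, its Legendre transform is the excess for $\theta_{q+c\one}$, as a function of $c$. Accordingly, we put
\[
\widetilde\bP_{\alpha,\beta}(\cS)=\bigl\{q\in H_s\bigm|\ex_{\theta_{q+c\one}}(\cS_0)=\ex_{\theta_{q+c\one}}(\bS)\text{ for all }c\in\R\bigr\}.
\]

\begin{thm}\label{thm:unstable}
For every linear series $\bS$, the nonempty sets $\widetilde\bP_{\alpha,\beta}(\cS)$ form a regular tiling. Its support is $H_s$ when $\alpha>0$. When $\alpha=0$, it is a translate of $\Delta_{s'}$, where $s'$ is the least Harder--Narasimhan slope of $\bS$.
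\end{thm}

\subsection{Shape of the tiles}
Let $\mathcal A$ be the locally finite arrangement of hyperplanes
\[
\sum_vr_vq_v=\alpha x+\beta y,\qquad r\in\{0,\dots,n\}^V\smallsetminus\{0\},\quad x\in\tfrac1{\delta!}\Z,\quad y\in\{0,\dots,\dim\bH\}.
\]

\begin{prop}\label{prop:shape}
Each nonempty $\bP(\cS)$ is a polytope, and is a union of cells of $\mathcal A$. If $\alpha=0$, it lies in $\Delta_s$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bounded}(1), among the inequalities given by the subsystems with prescribed ranks there is a strongest one. So $\bP(\cS)$ is cut out by finitely many half-spaces bounded by members of $\mathcal A$. Let $\mathcal I$ be the ideal of the union of the components of $X_0$ other than that of $v$. The subsystem $(\mathcal I\cE_0,0)$ gives $nq_v\geq\alpha\,d(\mathcal I\cE_0)$. This proves boundedness, and the last statement.
\end{proof}

\subsection{Faces and intersections}

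\begin{prop}\label{prop:faces}
Each face of $\bP(\cS)$ is the semistability polytope of a model of $\bS$. If $\bP(\cS)$ and $\bP(\cS')$ meet, they do so in a common face.
\end{prop}

\begin{proof}
A facet of $\bP(\cS)$ is cut out by the equation $\theta_q(B)=0$ for some $B\subseteq\cS_0$. Lemma~\ref{lem:small} gives a model with limit $B\oplus\cS_0/B$, and by~\eqref{eq:split} its polytope is that facet. The first statement follows by induction. By~\eqref{eq:contact}, the affine function $h_\cS-h_{\cS'}$ is nonnegative on $\bP(\cS)$, and vanishes there exactly on $\bP(\cS)\cap\bP(\cS')$. This proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}
For $q\in H_s$, the linear series $\bS$ is semistable if and only if $\ex_{\theta_q}(\bS)=0$. If it is not, the polytopes are empty by~\eqref{eq:semicont}. If it is, their union is $H_s$ or $\Delta_s$, by Theorem~\ref{thm:minmax} and Proposition~\ref{prop:shape}. They fit together by Proposition~\ref{prop:faces}.

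Each tile is the union of the closed cells of $\mathcal A$ of its own dimension that it contains. Two distinct tiles of equal dimension cannot share such a cell, so the collection is locally finite. It is rational when $\mathcal A$ is. Finally, \eqref{eq:contact} shows that the maximal tiles are the domains of linearity of $\Psi(\alpha,\beta,\cdot)$.\qed

\subsection{Proof of Theorem~\ref{thm:unstable}}
Let $\bS_1\subseteq\bS$ be the largest subsystem of maximal slope. The quotient has no nonzero subsystem of rank zero, so it is zero or a linear series. Iterating, we get the Harder--Narasimhan filtration $0\subset\bS_1\subset\dots\subset\bS_l=\bS$. Its quotients $\gr_j\bS$ are semistable linear series, of slopes $s_1>\dots>s_l=s'$. Put $c_j=(s_j-s)/|V|$. A model $\cS$ induces models $\gr_j\cS$, and we claim that
\begin{equation}\label{eq:refinement}
\widetilde\bP(\cS)=\bigcap_{j=1}^l\bigl(\bP(\gr_j\cS)-c_j\one\bigr).
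\end{equation}

Let $q\in H_s$ and $\theta=\theta_{q+c\one}$. A $\theta_{q+c_j\one}$-semistable system $S$ has $\ex_\theta(S)=\max(0,\theta(S))$. Since the slopes decrease, it follows from~\eqref{eq:subadd} that
\[
\ex_\theta(\bS)=\sum_j\max\bigl(0,\theta(\gr_j\bS)\bigr).
\]
If $q$ lies in the right-hand side of~\eqref{eq:refinement}, the same sum bounds $\ex_\theta(\cS_0)$ from above. By~\eqref{eq:semicont}, we get $q\in\widetilde\bP(\cS)$.

Conversely, let $q\in\widetilde\bP(\cS)$ and take $c=c_j$. The $(j-1)$-st step of the induced filtration of $\cS_0$ has weight $\ex_\theta(\bS)=\ex_\theta(\cS_0)$. By~\eqref{eq:subadd}, the quotient by this step has excess zero. That quotient contains the limit of $\gr_j\cS$, which is therefore $\theta$-semistable. This proves the claim.

By Lemma~\ref{lem:glue}, the $\gr_j\cS$ can be prescribed independently, up to scalars. So the $\widetilde\bP(\cS)$ form the common refinement of $l$ translated regular tilings, on the intersection of their supports. It is regular, for the sum of the $l$ convex functions. When $\alpha=0$, the supports are nested, and the smallest is $\Delta_{s_l}-c_l\one$.\qed

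\subsection{The case of rank one}\label{sec:rankone}
Let $n=1$, and write $\cS_0=(L,W)$. For $I\subseteq V$, let $L^I\subseteq L$ be the subsheaf of sections that vanish at each $v\notin I$, and let $W^I\subseteq W$ be the preimage of $H^0(L^I)$. Put $\mu(I)=d(L^I)$ and $\nu(I)=\dim W^I$. We have $L^I\cap L^J=L^{I\cap J}$, and $L^I+L^J\subseteq L^{I\cup J}$ with torsion quotient. So $\mu$ and $\nu$ satisfy the supermodular inequalities. A subsystem whose rank is one exactly on $I$ lies in $(L^I,W^I)$, and the quotient has rank zero. Hence
\[
\bP_{\alpha,\beta}(\cS)=\{q\in H_s\mid q(I)\geq\alpha\mu(I)+\beta\nu(I)\text{ for each }I\subseteq V\}.
\]
This is empty unless $\alpha\mu+\beta\nu$ vanishes on the empty set, and then it is the base polytope of $\alpha\mu+\beta\nu$. In that case each inequality is attained \cite[Proposition 2.7]{AE}. For $\alpha,\beta>0$, the polytope equals $\alpha\bP_{1,0}(\cS)+\beta\bP_{0,1}(\cS)$ by \cite[Proposition 2.8]{AE}.

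We record the dictionary with~\cite{AE}, which is not used later. Let $\fX$ be a semistable model of a smooth curve. The stalks at $V$ of a model of a line bundle are given by a function $h\colon V\to\Lambda$, and $h$ determines an admissible divisor $D$ \cite[Theorem 5.5]{AE}. This divisor is the multidegree of an extension of $\bE$ to the semistable model obtained by adding the support of $D$ to the vertex set. The direct image $\cL_h$ of this extension on $\fX$ has the prescribed stalks and a torsion-free special fiber; see~\cite{EP}.

A model $\cE$ with torsion-free special fiber contains each section of $\bE(m)$ that lies in all its stalks at $V$. Indeed, a primitive element of $H^0(\cE(m))$ has nonzero reduction at some $v$. Thus the $\cL_h$ are the only such models, and $\bH\cap H^0(\cL_h)$ is the lattice $\mathbf M_h$ of~\cite{AE}. For $\cS=(\cL_h,\mathbf M_h)$, we get $\nu=\nu_D$, while Riemann--Roch gives $\mu=\mu_D-\frac12\kappa$, where $\kappa\in\Z^V$ is the multidegree of the dualizing sheaf of $X_0$. So
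\[
\bP_{\alpha,\beta}(\cS)=\alpha\bP_D+\beta\mathbf Q_D-\tfrac\alpha2\kappa.
\]
Other models give no further tiles, as $\mu(\varnothing)=0$ forces $\cE=\cL_h$, and $\nu(\varnothing)=0$ forces $M=\mathbf M_h$.

\section{Tilings of simplices in arbitrary rank}\label{sec:simplex}

This section is devoted to the following converse to Theorem~\ref{thm:tiling}.

\begin{thm}\label{thm:simplex}
Let $\cT$ be a regular rational tiling of $\Delta_1$. For each large integer $s$, there are a point $p\in\R^V$ and a linear series $\bS$ on $X$, semistable for all $(\alpha,\beta)$ and with $\dim\bH=s\rk\bE$, whose tiling contains $\alpha p+\beta s\,\cT$ for all $\alpha\geq0$ and $\beta>0$. In particular, the tilings of simplices obtained for $(\alpha,\beta)=(0,1)$ are, up to dilation, exactly the regular rational ones.
\end{thm}

We will build a chain of models, one for each maximal tile, whose heights are the affine pieces of the convex function of $\cT$. From now on, a condition in square brackets stands for $1$ if it holds and for $0$ otherwise.

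\subsection{A chain of models attached to a tiling}\label{sec:chain}
This construction is also used in Section~\ref{sec:bundles}. Consider a regular rational tiling of a polytope $\Pi\subset\R^V$. List its maximal tiles as $\sigma_1,\dots,\sigma_m$, repeating one if necessary so that $m\geq2$. There are affine functions $\ell_j$ with integer coefficients such that
\begin{equation}\label{eq:sigma}
\sigma_i=\{q\in\Pi\mid\ell_i(q)\leq\ell_j(q)\text{ for all }j\}.
\end{equation}
Indeed, it suffices that at each vertex $q$ of $\sigma_i$ we have $\ell_j(q)=\ell_i(q)$ if $q\in\sigma_j$, and $\ell_j(q)>\ell_i(q)$ otherwise. This homogeneous linear system is rational, and has a real solution by regularity. We normalize $\ell_m=0$, and put $\ell_0=0$. Let $t_j\in\Z^V$ be the linear part of $\ell_j$.

Let $N$ be a large integer, and put
\[
n=mN,\qquad n_{v,j}=N+t_j(v)-t_{j-1}(v)>0\qquad(v\in V,\ 1\leq j\leq m).
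\]
For each $v$, cut $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $n_{v,1},\dots,n_{v,m}$. Let $b_v(\omega)$ be the number of the block that contains $\omega$. We read $j+1$ as $1$ when $j=m$, and write $\prec_i$ for the total order
\[
i+1\prec_i\dots\prec_i m\prec_i1\prec_i\dots\prec_i i.
\]

Let $\cL$ be a model of a line bundle, with special fiber $L$. Fix $a\in\fm$ of small valuation. For each $I\subseteq V$, Lemma~\ref{lem:small} gives a modification $\cL^{(I)}$ of depth $a$ along $L/L^{I^c}$, with
\begin{equation}\label{eq:LI}
\cL^{(I)}_0\cong L^{I^c}\oplus L/L^{I^c}.
\end{equation}
Its stalk at $v$ is $a^{[v\in I]}\cL_v$. For $0\leq i\leq m$, define
\[
\cV^i=\bigoplus_{\omega=1}^n\cL^{(I_{i,\omega})},\qquad\text{where }I_{i,\omega}=\{v\in V\mid b_v(\omega)>i\}.
\]
Thus $\cV^i_v$ is obtained from $\cL_v^{\oplus n}$ by multiplying the blocks $i+1,\dots,m$ by $a$.

\subsection{Clearing denominators}

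\begin{lemma}\label{lem:denominators}
Let $\cE^1,\dots,\cE^m$ be models of a torsion-free sheaf. For each $i$, let $M^i$ be a finitely generated $R$-module of rational sections, contained in $\cE^i_v$ for all $v\in V$. Then there are $c$ and $\gamma\in H^0(\fX,\cO(c))$, vanishing at no $v\in V$, such that $\gamma M^i\subseteq H^0(\cE^i(c))$ for all $i$.
\end{lemma}

\begin{proof}
The ideal of functions $f$ with $fM^i\subseteq\cE^i$ for all $i$ is quasi-coherent, and is the unit ideal at each $v$. By ampleness, for each $v$ some twist of it has a global section that does not vanish at $v$. Taking powers, we may assume the twists are equal. A linear combination of these sections whose coefficients have general residues gives $\gamma$.
\end{proof}

\subsection{The space of sections}
Apply Section~\ref{sec:chain} to $\cT$. As $\Pi=\Delta_1$, we may take the $\ell_j$ linear. Assume $N\geq2m\max_{j,v}|t_j(v)|$ and $s\geq m$, and put $w=sN\geq n$.

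By Theorem~\ref{thm:tiling}, we can choose for $\cL$ a model of $\cO_X$ such that $\bP_{1,0}(\cL)$ is a single point $p$. Then $d(L^I)=p(I)$ for all $I$, by Section~\ref{sec:rankone}. By~\eqref{eq:split} and~\eqref{eq:LI},
\begin{equation}\label{eq:point}
\bP_{1,0}(\cL^{(I)})=\bP_{1,0}(\cV^i)=\{p\}\qquad\text{for all $I$ and $i$.}
\end{equation}
Choose a rational section of $\cL$ that generates every $\cL_v$, and use it to identify the rational sections of the $\cV^i$ with $K(X)^n$.

Let $\bH$ be the $K$-vector space with basis $f_{j,c}$, for $1\leq j\leq m$ and $0\leq c<w$. For $1\leq i\leq m$, let $M^i$ be the lattice with basis $a^{[j>i]}f_{j,c}$. For each $v$, pick $x_v\in\cO_v$ whose residue $\bar x_v$ is transcendental over $k$. Define a linear map $A_v\colon\bH\to K(X)^n$ as follows. Given $\omega$, put $j=b_v(\omega)$ and $\xi_\omega=x_v^{(2w)^\omega}$. The $\omega$-th coordinate of $A_v$ sends
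\[
f_{j,c}\mapsto\xi_\omega^{\,c},\qquad f_{j+1,c}\mapsto a^{[j=m]}\,\xi_\omega^{\,w+c},
\]
and kills the other basis vectors. In the bases of $M^i$ and $\cV^i_v$, these entries become $\xi_\omega^{\,c}$ and $a^{[j=i]}\xi_\omega^{\,w+c}$.

By weak approximation, there is a linear map $A\colon\bH\to K(X)^n$ whose matrix is congruent to that of $A_v$ modulo $a^2\cO_v$, for every $v$. In the bases of $M^i$ and $\cV^i_v$, the matrices of $A$ and $A_v$ still agree modulo $a$. So $A(M^i)\subseteq\cV^i_v$, and we can describe the reduction. Write $W=M^i\otimes k=W_1\oplus\dots\oplus W_m$, according to the first index of the basis, and put
\[
U_j=W_j\oplus W_{j+1}\quad\text{for }j\neq i,\qquad U_i=W_i.
\]
The $\omega$-th coordinate of the reduction $W\to k(v)^n$ is then
\begin{equation}\label{eq:coordinate}
\sum_c\bar\xi_\omega^{\,c}\,\phi_{\omega,c},
\end{equation}
where $0\leq c<\dim U_j$, for $j=b_v(\omega)$, and the $\phi_{\omega,c}$ are the coordinate forms of $U_j$.

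In particular, the reduction is injective, and so is $A$. By Lemma~\ref{lem:denominators}, after twisting $\cL$ and multiplying the chosen rational section by $\gamma$, we may assume $A(M^i)\subseteq H^0(\cV^i)$ for all $i$. A twist adds to $d(F)$ a linear function of the ranks of $F$, so it only translates $p$. We obtain a linear series $\bS$ of rank $n$, with $\dim\bH=sn$, and models $\cS^i=(\cV^i,M^i)$ of it.

\subsection{Semistability of the limits}

\begin{prop}\label{prop:sections}
We have $s\sigma_i\subseteq\bP_{0,1}(\cS^i)$.
\end{prop}

\begin{proof}
Let $q\in s\sigma_i$. For a subspace $W'\subseteq W$, let $\rho_v(W')$ be the dimension of the $k(v)$-span of its image in $k(v)^n$. A subsystem $(F,W')$ has $\rk_vF\geq\rho_v(W')$, and $q\geq0$. So it suffices to prove that
\[
\eta(W')=\dim W'-\sum_vq_v\rho_v(W')\leq0\qquad\text{for all }W'.
\]

Expand a minor of the map $W'\to k(v)^n$ along its rows, using~\eqref{eq:coordinate}. Each term is a determinant of forms $\phi_{\omega,c_\omega}$, multiplied by $\bar x_v$ to the power $\sum_\omega c_\omega(2w)^\omega$. These exponents are distinct, so the minor vanishes only if all the terms do. Hence $\rho_v(W')$ is the largest rank on $W'$ of a family of forms $(\phi_\omega)_\omega$ with $\phi_\omega\in U_{b_v(\omega)}^*$.

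It follows that $\eta$ is invariant under $\prod_j\mathrm{GL}(W_j)$. It is also supermodular, so among the subspaces where it is maximal there is a largest one. This subspace is invariant, and thus equals $W_J=\bigoplus_{j\in J}W_j$ for some $J\subseteq\{1,\dots,m\}$. We may assume $J\neq\varnothing$. Since $w\geq n$,
\[
\rho_v(W_J)=\sum_{j\in J^+}n_{v,j},\qquad\text{where }J^+=J\cup\{j\neq i\mid j+1\in J\}.
\]
If $J^+\neq J$, then $\rho_v(W_J)\geq|J|N$ by the choice of $N$, and $\eta(W_J)\leq|J|w-s|J|N=0$. If $J^+=J$, then $J$ is an initial segment for $\prec_i$, say with last element $l$. In this case $\rho_v(W_J)=|J|N+t_l(v)-t_i(v)$, and $\eta(W_J)=\ell_i(q)-\ell_l(q)\leq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simplex}}
Weights are linear in $(\alpha,\beta,q)$. So~\eqref{eq:point} and Proposition~\ref{prop:sections} give $\alpha p+\beta s\sigma_i\subseteq\bP_{\alpha,\beta}(\cS^i)$. In particular, $\bS$ is semistable for all $(\alpha,\beta)$.

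Conversely, assume $\beta>0$, and let $q=\alpha p+q'$ lie in $\bP_{\alpha,\beta}(\cS^i)$. Then $q'(V)=\beta s$. By~\eqref{eq:point} and Section~\ref{sec:rankone}, each summand of $\cV^i_0$ has a subsheaf with rank one at $v$, rank zero elsewhere, and $d=p_v$. This gives $q'_v\geq0$. Next, $\theta_{1,0,p}[\cS^i:\cS^l]=0$ by Proposition~\ref{prop:extremal}, as both limits are $\theta_{1,0,p}$-semistable. Applying that proposition again, we get for every $l$
\begin{align*}
0\leq\theta_{\alpha,\beta,q}[\cS^i:\cS^l]&=\theta_{0,\beta,q'}[\cS^i:\cS^l]\\
&=\val(a)\Bigl(\beta w(i-l)-\sum_vq'_v\bigl(N(i-l)+t_i(v)-t_l(v)\bigr)\Bigr)\\
&=\val(a)\bigl(\ell_l(q')-\ell_i(q')\bigr).
\end{align*}
Hence $q'\in\beta s\sigma_i$. So each $\alpha p+\beta s\sigma_i$ is a tile, and so are its faces. The last assertion follows from this and Theorem~\ref{thm:tiling}.\qed

\section{Tilings induced by vector bundles on curves}\label{sec:bundles}

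In this section, $X$ is a smooth curve and $X_0$ is nodal and reducible, with smooth components $C_v$ and dual graph $G=(V,E)$. Let $g_v$ be the genus of $C_v$, and $e_v$ the number of nodes on it. Let $e[I]$ be the number of edges with both ends in $I$. We take $\bH=0$, and write $\theta_q=\theta_{1,0,q}$ and $\bP=\bP_{1,0}$.

\begin{thm}\label{thm:bundles}
Each tile of a semistable vector bundle on $X$ lies in a translate of $\Vor_G$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] Every component of $X_0$ has positive genus.
\item[(b)] Every regular rational tiling of a polytope lying in the interior of a translate of $\Vor_G$ is contained in the tiling of some semistable vector bundle on $X$.
\end{enumerate}
\end{thm}

\subsection{Constraints on the tiles}

\begin{prop}\label{prop:constraints}
Let $\cE$ be a model of a vector bundle of rank $n$. Then $\bP(\cE)$ lies in a translate of $\Vor_G$. If $g_v=0$, the values of $q_v$ on $\bP(\cE)$ lie in an interval of length $e_v$ with integer endpoints.
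\end{prop}

\begin{proof}
We may assume $\bP(\cE)\neq\varnothing$, so that $F=\cE_0$ is torsion-free. Let $F_v$ be its restriction to $C_v$ modulo torsion. At a node $e=uv$, the cokernel of $F\to\bigoplus F_v$ is a quotient of both $F_u$ and $F_v$. So it is killed by the maximal ideal, and has dimension $n_e\leq n$. Define $p$ by $np_v=\chi(F_v)-\frac12\sum_{e\ni v}n_e$. The subsheaf $F^I=F\cap\bigoplus_{v\in I}F_v$ satisfies
\[
\chi(F^I)=\sum_{v\in I}\chi(F_v)-\sum_{e\text{ meeting }I}n_e\ \geq\ np(I)-\tfrac n2e(I,I^c).
\]
Since $nq(I)\geq\chi(F^I)$ on $\bP(\cE)$, we get $\bP(\cE)\subseteq p+\Vor_G$.

If $g_v=0$, then $F_v$ has a line bundle as a direct summand, say of Euler characteristic $c$. This line bundle is a quotient of $F$, and its twist by minus the nodes is a subsheaf of $F$. Hence $c-e_v\leq q_v\leq c$.
\end{proof}

\subsection{Construction of the bundle}\label{sec:construction}
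Assume (a). Let $p$ be a rational point, and consider a regular rational tiling of a polytope $\Pi$ in the interior of $p+\Vor_G$. We apply Section~\ref{sec:chain} with the following choices. The model $\cL$ is a line bundle on $\fX$, so ample that $\chi_v=\chi(L|_{C_v})$ satisfies
\begin{equation}\label{eq:ample}
\chi_v-e_v-q_v>2g_v\qquad\text{for all $v\in V$ and $q\in\Pi$.}
\end{equation}
The integer $N$ and the coefficients of the $\ell_j$ are multiples of a common denominator of $p$ and of the vertices of the tiling. We choose $N$ last, and write $O(1)$ for quantities bounded independently of $N$. Away from the nodes, $\cL^{(I)}$ equals $a^{[v\in I]}\cL$ along $C_v$. Also, $\cV^m=\cL^{\oplus n}$ and $\cV^0=a\cV^m$.

Consider the \emph{pairs} $(e,\omega)$ formed by an edge $e=uv$ and an index $\omega$. All but $O(1)$ of them have $b_u(\omega)=b_v(\omega)$. Let $\pi_j^-$ be the number of pairs for which the smaller of $b_u(\omega)$ and $b_v(\omega)$ is $j$, and $\pi_j^+$ the number for which the larger is $j$. Then
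\begin{equation}\label{eq:pairs}
\pi_j^-+\pi_j^+=\sum_ve_vn_{v,j}\qquad\text{and}\qquad\pi_j^\pm=N|E|+O(1).
\end{equation}
Choose integers $y_{v,j}=N(\chi_v-p_v-\frac12e_v)+O(1)$ such that, for each $j$ and all $q\in H_{p(V)}$,
\begin{equation}\label{eq:y}
\sum_vn_{v,j}(\chi_v-q_v)-\pi_j^--\sum_vy_{v,j}=\ell_{j-1}(q)-\ell_j(q).
\end{equation}
This is possible. Indeed, the terms in $q$ cancel, so~\eqref{eq:y} only prescribes for $\sum_vy_{v,j}$ an integer value, of the form $N(\sum_v\chi_v-p(V)-|E|)+O(1)$. As $p_v\leq q_v+\frac12e_v$ on $\Pi$, \eqref{eq:ample} shows that the $y_{v,j}$ tend to infinity with $N$.

A \emph{configuration} consists of distinct smooth points of $X_0$, among which $y_{v,j}$ are said to have \emph{type} $(v,j)$. A point $z$ of type $(v,j)$ lies on $C_v$, and carries a linear form on the fiber of $L^{\oplus n}$ at $z$ that is nonzero on block $j$. With the points labeled, the configurations form an irreducible variety $Y$.

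Given a configuration, lift each $z$ to a section of $\fX$ over $R$. Trivialize $\cL$ along the section, and lift the coefficients of the form to $c_{z,\omega}\in R$. For $z$ of type $(v,j)$, put
\[
\lambda_z(f_1,\dots,f_n)=\sum_\omega a^{[b_v(\omega)<j]}\,c_{z,\omega}\,f_\omega(z).
\]
Let $\bE\subseteq\cL_K^{\oplus n}$ be the vector bundle on $X$ defined by the vanishing of all the $\lambda_z$, and put $\cE^i=\cV^i\cap\bE$.

In the basis of $\cV^i$, the $\omega$-th coefficient of $\lambda_z$ is $a^{[b<j]+[b>i]}c_{z,\omega}$, where $b=b_v(\omega)$. The least value of the exponent is $[i<j]$, and it is attained at $b=j$. Hence $\lambda_z(\cV^i)=a^{[i<j]}R$. For $1\leq i\leq m$, the least value is attained exactly when $b\succeq_ij$. We draw two consequences.

First, let $Y_i$ be the irreducible variety defined like $Y$, except that a point of type $(v,j)$ carries any nonzero form on the fiber of $\cV^i_0$ that vanishes on the blocks $b\prec_ij$. Each element of $Y_i$ has a \emph{kernel}, the subsheaf of $\cV^i_0$ where all its forms vanish. Dropping the coefficients in the blocks $b\prec_ij$ gives a dominant map $Y\to Y_i$. Since $\cV^i/\cE^i$ is $R$-flat, $\cE^i$ is a model of $\bE$, and $\cE^i_0$ is the kernel of the image of our configuration in $Y_i$.

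Second, we can compute the heights.

\begin{lemma}\label{lem:heights}
For $q\in H_{p(V)}$, we have $\theta_q[\cE^i:\cE^l]=\val(a)(\ell_l(q)-\ell_i(q))$ and $\theta_q(\bE)=0$.
\end{lemma}

\begin{proof}
Put $J=I^c$. By~\eqref{eq:cocycle} and~\eqref{eq:modheight}, we have $\theta_q[\cL^{(I)}:a\cL]=\val(a)\theta_q(L^J)$, and
\[
\theta_q(L^J)=\sum_{v\in J}(\chi_v-q_v)-\#\{\text{edges meeting }J\}.
\]
Summing over $\omega$ gives $\theta_q[\cV^j:\cV^{j-1}]=\val(a)\bigl(\sum_vn_{v,j}(\chi_v-q_v)-\pi_j^-\bigr)$. The modules $\lambda_z(\cV^j)$ and $\lambda_z(\cV^{j-1})$ differ only if $z$ has type $(v,j)$ for some $v$, and then the index is $\val(a)$. Indices of lattices are additive in exact sequences, so
\[
\theta_q[\cE^j:\cE^{j-1}]=\theta_q[\cV^j:\cV^{j-1}]-\val(a)\sum_vy_{v,j}=\val(a)\bigl(\ell_{j-1}(q)-\ell_j(q)\bigr)
\]
by~\eqref{eq:y}. This gives the first formula. The second follows, as $\cE^0=a\cE^m$ and $\ell_0=\ell_m$.
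\end{proof}

\subsection{Semistability of the general limit}
For rational $q$, the property of being $\theta_q$-semistable is open in flat families of sheaves on $X_0$. Indeed, after a twist we may assume $q>0$. For sheaves of weight zero, the property is then semistability with respect to an ample line bundle of multidegree proportional to $q$, which is open by \cite[Proposition 2.3.1]{HL}.

\begin{prop}\label{prop:general}
If $N$ is large, then for each $i$ and each vertex $q$ of $\sigma_i$, the kernel of a general element of $Y_i$ is $\theta_q$-semistable.
\end{prop}

\begin{proof}
It is enough to exhibit a $\theta_q$-semistable flat limit of such kernels. It will be a direct sum of semistable bundles on the components.

\emph{Step 1: changing the types.} The numbers $\epsilon_j=\ell_j(q)-\ell_i(q)$ are nonnegative integers, with $\epsilon_i=0$ and $\epsilon_0=\epsilon_m$. Fix $v_0\in V$. Put $y'_{v,j}=y_{v,j}$ for $v\neq v_0$, and $y'_{v_0,j}=y_{v_0,j}-\epsilon_j+\epsilon_{j-1}$. For $j\neq i$, a point of type $(v_0,j)$ in $Y_i$ may carry a form supported on block $j+1$, and we let $\epsilon_j$ of them do so. Thus, a collection of distinct smooth points with nonzero forms is an element of $Y_i$ provided that, for each $v$ and $j$, it has $y'_{v,j}$ points on $C_v$ whose forms are supported on block $j$.

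Define integers
\[
\tau_{v,j}=y'_{v,j}-n_{v,j}(\chi_v-e_v-q_v)=N\bigl(q_v-p_v+\tfrac12e_v\bigr)+O(1).
\]
By~\eqref{eq:pairs} and~\eqref{eq:y}, we have $\sum_v\tau_{v,j}=\pi_j^+$.

\emph{Step 2: assigning the pairs.} Fix $j$, and consider the $\pi_j^+$ pairs $(e,\omega)$ whose larger block number is $j$. Call an end $v$ of $e$ eligible if $b_v(\omega)=j$. Let $I$ be a proper nonempty subset of $V$. The number of these pairs whose eligible ends all lie in $I$ is $Ne[I]+O(1)$, whereas
\[
\sum_{v\in I}\tau_{v,j}=Ne[I]+N\bigl(q(I)-p(I)+\tfrac12e(I,I^c)\bigr)+O(1).
\]
As $q$ is interior to $p+\Vor_G$, the second number is the larger for large $N$. For $I=V$, the two counts agree. By Hall's marriage theorem, we can assign each pair to an eligible end in such a way that each $v$ receives exactly $\tau_{v,j}$ of them. We do this for every $j$.

\emph{Step 3: a split subsheaf.} Call a pair $(e,\omega)$ \emph{cut} if $e=uv$ with $b_u(\omega)\leq i<b_v(\omega)$. Such a pair is assigned to $v$. By~\eqref{eq:LI}, the $\omega$-th summand of $\cV^i_0$ is then $L|_{C_u}(-e)\oplus L|_{C_v}$ near the node $e$. If the pair is uncut, this summand is invertible at $e$.

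Let $T\subseteq\cV^i_0$ be the subsheaf of sections whose $\omega$-th coordinate vanishes at $e$, for each uncut pair $(e,\omega)$. Then $T=\bigoplus_{v,\omega}L_{v,\omega}$. Here $L_{v,\omega}$ is $L|_{C_v}$ twisted down by all the nodes $e\in C_v$, except those for which $(e,\omega)$ is cut and assigned to $v$. Put $T_{v,j}=\bigoplus_{b_v(\omega)=j}L_{v,\omega}$. Let $\tau'_{v,j}$ be the number of uncut pairs among the $\tau_{v,j}$ pairs received by $v$. Then
\begin{equation}\label{eq:colength}
\chi(T_{v,j})-n_{v,j}q_v=n_{v,j}(\chi_v-e_v-q_v)+\tau_{v,j}-\tau'_{v,j}=y'_{v,j}-\tau'_{v,j}.
\end{equation}

A curve of positive genus carries semistable bundles of every rank and degree. Let $F_{v,j}$ be one on $C_v$, of rank $n_{v,j}$ and Euler characteristic $n_{v,j}q_v$. By~\eqref{eq:ample}, each $F_{v,j}^\vee\otimes L_{v,\omega}$ is semistable of slope greater than $2g_v$, hence globally generated. So $F_{v,j}$ embeds in $T_{v,j}$, with colength~\eqref{eq:colength}.

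The scheme of quotients of given finite length of a vector bundle on a smooth curve is irreducible, and semistability is open. We may therefore assume that $F_{v,j}$ is cut out in $T_{v,j}$ by linear forms at $y'_{v,j}-\tau'_{v,j}$ points, and that all these points, for all $v$ and $j$, are distinct and smooth on $X_0$. The subsheaf $F=\bigoplus_{v,j}F_{v,j}$ of $\cV^i_0$ is $\theta_q$-semistable, since each summand is.

\emph{Step 4: moving off the nodes.} The sheaf $F$ is cut out in $\cV^i_0$ by the forms just chosen, and by the vanishing of the $\omega$-th coordinate at $e$ for each uncut pair $(e,\omega)$. In the latter condition, replace $e$ by a variable point of $C_v$, where $v$ is the end to which the pair is assigned. The $\omega$-th summand is invertible near $e$, and different pairs at the same node involve different summands. So the evaluation map is surjective for the initial position of the points, and thus for nearby positions. Its kernels form a flat family containing $F$.

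For a general member, the points are distinct and smooth, and exactly $y'_{v,j}$ of them lie on $C_v$ with forms supported on block $j$. By Step 1, this member is the kernel of an element of $Y_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bundles}}
The first assertion is part of Proposition~\ref{prop:constraints}.

Suppose $g_v=0$ for some $v$. Choose a rational point $p$ with $p_v+\frac12e_v\notin\Z$, and a small rational $\epsilon>0$. The coordinate $q_v$ ranges over $[-\frac12e_v,\frac12e_v]$ on $\Vor_G$. By Proposition~\ref{prop:constraints}, the polytope $p+(1-\epsilon)\Vor_G$ is not a tile. So (b) fails for the tiling of this polytope by its faces.

Now assume (a), and let $\cT$ be a regular rational tiling of a polytope $\Pi_0$ in the interior of $p+\Vor_G$. Moving $p$ slightly, we may assume it is rational. Choose a rational polytope $\Pi$ in the interior of $p+\Vor_G$ that contains $\Pi_0$ in its interior. Lift the vertices of $\cT$ by its convex function, and those of $\Pi$ to a large height. The lower faces of the convex hull give a regular rational tiling of $\Pi$ that contains $\cT$. Apply Section~\ref{sec:construction} to it.

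Since $Y$ is irreducible and dominates each $Y_i$, Proposition~\ref{prop:general} shows that, for a general configuration, $\bP(\cE^i)$ contains the vertices of $\sigma_i$ for every $i$. In particular, $\bE$ is semistable. By Lemma~\ref{lem:heights} and Proposition~\ref{prop:extremal}, we have $\ell_i\leq\ell_l$ on $\bP(\cE^i)$ for all $l$. Thus $\bP(\cE^i)\cap\Pi=\sigma_i$ by~\eqref{eq:sigma}.

A tile of $\cT$ is a face of some $\sigma_i$, and lies in the interior of $\Pi$. It is therefore a face of $\bP(\cE^i)$, and hence a tile of $\bE$.\qed

\section{Complementary results}\label{sec:complements}

\subsection{The tiles of the simplex in rank one}
Amini and Esteves ask for a description of their polytopes $\mathbf Q_D$ \cite[Question 10.3]{AE}. When the linear series is allowed to vary, Lemma~\ref{lem:denominators} gives the answer.

\begin{prop}
On every $\fX$, the nonempty polytopes $\bP_{0,1}(\cS)$ of linear series of rank one are exactly the base polytopes of the polymatroids on $V$ that are linear over $k$.
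\end{prop}

\begin{proof}
By Section~\ref{sec:rankone}, such a polytope is the base polytope of a finite-dimensional $k$-subspace of $\bigoplus_vk(v)$. Conversely, a linear polymatroid is given by a subspace $W$ of a sum $\bigoplus_vU_v$ of finite-dimensional $k$-vector spaces. Embed each $U_v$ in $k(v)$. By weak approximation, a basis of $W$ lifts to $\bigcap_v\cO_v$. Let $M$ be the $R$-module spanned by the lifts, and apply Lemma~\ref{lem:denominators} to $\cO_\fX$ and $M$.
\end{proof}

\subsection{Minkowski sums in higher rank}
The formula $\bP_{\alpha,\beta}=\alpha\bP_{1,0}+\beta\bP_{0,1}$ fails already in rank two. On $\fX=\mathbb P^1_R$, let $\cE$ be an extension of $\cO(3)$ by $\cO(1)$ whose class is a nonzero element of $\fm$. Then $\bE\cong\cO(2)^{\oplus2}$ and $\cE_0\cong\cO(1)\oplus\cO(3)$. Let $M$ lift a three-dimensional space of sections that generates $\cE_0$, and put $\cS=(\cE,M)$.

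A subsystem $(F,W)$ of $\cS_0$ of rank one has $\chi(F)\leq4$. It also has $\dim W\leq1$, as otherwise $\cE_0$ would have the quotient $\cO$. Hence $\bP_{1,2}(\cS)=\{6\}$, whereas $\bP_{1,0}(\cS)$ is empty.

\subsection{Tilings of the whole hyperplane}
Theorem~\ref{thm:bundles} leaves undecided the polytopes that fit in $\Vor_G$ but not in its interior. There are also global constraints. For instance, tensoring the models by a line bundle on $\fX$ that is trivial on $X$ shows that the tiling is invariant under translation by its multidegree. We do not know the answer to the following.

\begin{question}
Which regular rational tilings of $H_s$ are the tilings of semistable vector bundles, for a given semistable model of a curve?
\end{question}

\end{document}
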